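\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Nodal Domains and the Converse of Sturm's Theorem]{Nodal Domain Counts and the Converse of Sturm's Theorem on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a tree, the $k$-th eigenvector of a generic symmetric matrix has $k-1$ sign changes and $k$ nodal domains. Band proved that the first property characterizes trees, and pointed out two cases that his theorems do not reach: nodal domains on discrete graphs, and metric graphs with a potential.

We prove that a discrete graph whose $k$-th eigenvector has $k$ nodal domains for every $k$ is a tree. More precisely, the total nodal deficiency is at least the number of blocks that contain a cycle. In contrast with the number of sign changes, the deficiency gives no bound on the first Betti number: we construct graphs of arbitrarily large Betti number with total deficiency five. For a metric graph of total length $L$ and girth $\ell$, with a potential and $\delta$-type vertex conditions, we show that the generic eigenfunctions with either count of a tree have upper density at most $1-\ell/(2L)$.
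\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $A$ be a real symmetric $n\times n$ matrix. The \emph{graph} $G$ of $A$ has vertex set $[n]=\{1,\dots,n\}$ and an edge $ij$ for each pair $i\ne j$ with $A_{ij}\neq0$. Throughout, $G$ is connected, and $\beta(G)=|E(G)|-n+1$ is its first Betti number. We call $A$ a \emph{Schr\"odinger operator} if $A_{ij}<0$ on every edge. We write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues and $\varphi_1,\dots,\varphi_n$ for corresponding orthogonal eigenvectors.

\begin{definition}
The matrix $A$ is \emph{generic} if its eigenvalues are simple and its eigenvectors have no zero entries. In this case an edge $ij$ is \emph{cut} by $\varphi_k$ if $A_{ij}\varphi_k(i)\varphi_k(j)>0$, and $\zeta_k$ denotes the number of cut edges. The \emph{nodal domains} of $\varphi_k$ are the components of the graph obtained by deleting the cut edges. Their number is $\nu_k$, and $\delta_k=k-\nu_k$ is the \emph{nodal deficiency}.
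\end{definition}

For a Schr\"odinger operator, the cut edges are those whose ends carry opposite signs. The discrete Courant theorem \cite{DGLS,Moh} states that $\delta_k\ge0$, and $\varphi_k$ is called \emph{Courant-sharp} if $\delta_k=0$. On a tree, Sturm's theorem holds in both of its forms, $\zeta_k=k-1$ and $\nu_k=k$ \cite{Fie,Biy}. On a general graph, $k-1\le\zeta_k\le k-1+\beta(G)$ \cite{Ber08}. Band \cite{Band} proved the converse of the first form: if $\zeta_k=k-1$ for all $k$, then $G$ is a tree. Alon and Urschel \cite{AU} strengthened this to the tight inequality
\begin{equation}\label{eq:AU}
\sum_{k=1}^n\big[\zeta_k-(k-1)\big]\ \ge\ \beta(G).
\end{equation}
On metric graphs, Band proved converses of both forms for the Laplacian with Neumann vertex conditions. He noted two limitations of these results \cite[Section 1.4]{Band}: there is no theorem for nodal domains on discrete graphs, and the metric theorem does not allow a potential. The first of these does not follow from \eqref{eq:AU}, since a Courant-sharp eigenvector can have $\zeta_k$ as large as $k-1+\beta(G)$.

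Our first result supplies the missing discrete theorem. Recall that a \emph{block} of $G$ is a bridge or a maximal $2$-connected subgraph. Let $b(G)$ be the number of blocks that contain a cycle.

\begin{theorem}\label{thm:main}
Let $A$ be a generic real symmetric matrix with connected graph $G$. Then
\begin{equation}\label{eq:main}
\sum_{k=1}^n\delta_k\ \ge\ b(G),
\end{equation}
and $\nu_k=k$ for all $k\in[n]$ if and only if $G$ is a tree.

Moreover, for every $J\subset\{3,\dots,n\}$ there is a generic Schr\"odinger operator on $n$ vertices with $\beta(G)=|J|$, such that $\delta_k=1$ for $k\in J$ and $\delta_k=0$ for $k\notin J$. For $n=3m+1$ and $J=\{3,6,\dots,3m\}$, it attains equality in \eqref{eq:main}.
\end{theorem}

A generic Schr\"odinger operator always has $\nu_1=1$ and $\nu_2=2$. The theorem therefore determines all possible sets of Courant-sharp indices, and shows that no index $k\ge3$ can be dropped from the characterization of trees. Genericity can be dropped. A \emph{weak nodal domain} of a vector $\varphi$ is a component of the subgraph induced on $\{\varphi\ge0\}$ or on $\{\varphi\le0\}$ on which $\varphi$ is not identically zero.

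\begin{corollary}\label{cor:weak}
Let $A$ be any Schr\"odinger operator with connected graph $G$. If $A$ has an eigenbasis in which $\varphi_k$ has $k$ weak nodal domains for every $k$, then $G$ is a tree.
\end{corollary}

In view of \eqref{eq:AU}, one might expect \eqref{eq:main} to hold with $\beta(G)$ in place of $b(G)$. This holds with equality on complete graphs, where a generic Schr\"odinger operator has $\nu_k=2$ for $k\ge2$, and in the examples of Theorem \ref{thm:main}. Our second result shows that in general no unbounded function of $\beta(G)$ is a lower bound.

\begin{theorem}\label{thm:bounded}
For all integers $n\ge5$ and $3\le\beta\le n-2$, there is a generic Schr\"odinger operator on a connected $n$-vertex graph $G$ with $\beta(G)=\beta$ and
\[
(\nu_1,\dots,\nu_n)=(1,\,2,\,\dots,\,n-2,\ n-3,\ n-3).
\]
In particular, all but two eigenvectors are Courant-sharp and $\sum_k\delta_k=5$. For $\beta=n-2$, the graph is planar and $2$-connected.
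\end{theorem}

We turn to metric graphs. Let $\Gamma$ be a compact connected metric graph with finitely many edges, total length $L$ and first Betti number $\beta$. As in \cite{Band}, we subdivide so that there are no loops or parallel edges. Let $H=-d^2/dt^2+V$, with $V$ real, bounded and piecewise continuous. At each vertex $v$ we impose a \emph{$\delta$-type condition}: $f$ is continuous, and its outgoing derivatives sum to $\gamma_vf(v)$, where $\gamma_v\in\R$. An index $k$ is \emph{generic} if the $k$-th eigenvalue is simple and its eigenfunction is nonzero at every vertex. For such $k$, let $\zeta_k$ and $\nu_k$ be the numbers of zeros and of nodal domains.

\begin{theorem}\label{thm:metric}
Let $e$ be an edge of $\Gamma$ that lies on a cycle, and let $\ell$ be the length of a shortest cycle through $e$. Then each of the sets
\[
\{k\text{ generic}:\zeta_k=k-1\}\qquad\text{and}\qquad\{k\text{ generic}:\nu_k=k\}
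\]
has upper density at most $1-\ell/(2L)$. In particular, if either set has density one, then $\Gamma$ is a tree.
\end{theorem}

The bound is attained on a circle ($\ell=L$) when all indices are generic, since there $\zeta_k=0,2,2,4,4,\dots$. Without a potential, Band's theorem needs only one positive generic eigenvalue, and for rationally independent lengths the distribution of $\zeta_k-(k-1)$ is described in \cite{ABB}. Theorem \ref{thm:metric} makes no assumption on the lengths and allows any $V$ and $\gamma_v$ as above, but it only counts generic indices and does not show that they exist.

Theorem \ref{thm:main} and Corollary \ref{cor:weak} are proved in Section \ref{sec:trees}, Theorem \ref{thm:bounded} in Section \ref{sec:bounded}, and Theorem \ref{thm:metric} in Section \ref{sec:metric}.

\subsection*{Discussion: What the nodal domain count determines}
By Theorems \ref{thm:main} and \ref{thm:bounded}, total deficiency zero forces $\beta(G)=0$, while total deficiency five is compatible with every $\beta(G)\ge3$. Two questions remain.
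\begin{enumerate}
\item We do not know the least total deficiency that is compatible with unbounded Betti number. It lies between one and five.
\item Theorem \ref{thm:main} realizes every deficiency sequence with entries in $\{0,1\}$ and $\delta_1=\delta_2=0$. We do not know whether every sequence with $\nu_1=1$ and $2\le\nu_k\le k$ for $k\geq 2$ occurs on exactly $n$ vertices.
\end{enumerate}

\section{Preliminary Results: blocks, weak coupling, magnetic fluxes, and entire functions}

\subsection{The quadratic form of an eigenvector}
Let $A$ be generic, and let $B$ be a block of $G$ with vertex set $S$. On $\R^S$ modulo constants, define
\[
q_{B,k}(g)=-\sum_{ij\in E(B)}A_{ij}\varphi_k(i)\varphi_k(j)\,\big(g(i)-g(j)\big)^2 .
\]
This form, taken over the whole graph, is a standard tool in nodal theory; see \cite{CdV,BBG,Lin}. Let $\ind_k(B)$ be the number of negative eigenvalues of $q_{B,k}$. Let $\nu_k(B)$ be the number of components of $B$ after the edges cut by $\varphi_k$ are deleted. Finally, let $N_S(\lambda)$ be the number of eigenvalues smaller than $\lambda$ of the matrix obtained from $A$ by deleting the rows and columns in $S$.

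\begin{lemma}\label{lem:blocks}
For every $k\in[n]$:
\begin{enumerate}
\item $k-1=\sum_B\ind_k(B)$ and $\nu_k-1=\sum_B(\nu_k(B)-1)$;
\item $\nu_k(B)\le\ind_k(B)+1$ for each block $B$, with equality if $B$ is a bridge;
\item $\ind_k(B)=k-1-N_S(\lambda_k)$ for each block $B$ with vertex set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric matrix with entries $(A-\lambda_kI)_{ij}\varphi_k(i)\varphi_k(j)$ has zero row sums. Hence, for $g\in\R^n$,
\begin{equation}\label{eq:form}
\big\langle(A-\lambda_kI)(g\varphi_k),\,g\varphi_k\big\rangle=\sum_Bq_{B,k}\big(g|_{V(B)}\big),
\end{equation}
where $g\varphi_k$ is the entrywise product. Since $\varphi_k$ has no zero entry, this form has $k-1$ negative eigenvalues. The blocks are glued along cut vertices in the pattern of a tree, so restriction is an isomorphism
\begin{equation}\label{eq:iso}
\R^n/\text{constants}\ \longrightarrow\ \bigoplus_B\big(\R^{V(B)}/\text{constants}\big).
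\end{equation}
This gives the first identity in (1). A function is constant on nodal domains exactly when it takes equal values at the ends of each uncut edge, which is a condition on each block separately. Comparing dimensions in \eqref{eq:iso} gives the second identity.

Consider the functions on $B$ that take equal values at the ends of each uncut edge. Modulo constants they form a space of dimension $\nu_k(B)-1$. Only cut edges contribute to $q_{B,k}$ on this space, and they contribute with a negative sign. As $B$ is connected, the form is negative definite there. This proves the inequality in (2). For a bridge, both sides equal $2$ if it is cut and $1$ otherwise.

For (3), note that \eqref{eq:iso} maps the functions vanishing on $S$ isomorphically onto the sum of all summands except that of $B$. On these functions the right side of \eqref{eq:form} has $k-1-\ind_k(B)$ negative eigenvalues, and the left side has $N_S(\lambda_k)$.
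\end{proof}

\subsection{Weak coupling and signs of eigenvectors}
Give the vertices of a connected graph distinct real \emph{potentials} $d_v$. Give each edge a \emph{weight} $c_{vw}>0$ and an integer \emph{length} $m_{vw}\ge1$. For $\epsilon>0$, let $A(\epsilon)$ be the Schr\"odinger operator with
\[
A(\epsilon)_{vv}=d_v,\qquad A(\epsilon)_{vw}=-c_{vw}\,\epsilon^{m_{vw}}\quad\text{for each edge }vw.
\]
Fix a vertex $o$, the \emph{center}, and let $\rho(v)$ be the distance from $o$ to $v$ with respect to the lengths. A neighbor $w$ of $v$ is a \emph{predecessor} of $v$ if $\rho(w)+m_{vw}=\rho(v)$. Define $F_o$ recursively by
\begin{equation}\label{eq:rec}
F_o(o)=1,\qquad F_o(v)=\frac1{d_v-d_o}\sum_{w\text{ predecessor of }v}c_{vw}F_o(w).
\end{equation}

\begin{lemma}\label{lem:weak}
Suppose that $F_o(v)\ne0$ for all $o$ and $v$. Then $A(\epsilon)$ is generic for all sufficiently small $\epsilon>0$. If $d_o$ is the $k$-th smallest potential, then $\varphi_k$ has the sign pattern of $\pm F_o$.
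\end{lemma}

\begin{proof}
As $\epsilon\to0$, the matrix tends to a diagonal matrix with distinct entries. So for small $\epsilon$ the spectrum is simple, $\lambda_k\to d_o$, and we may normalize $\varphi_k(o)=1$. Put $g(v)=\epsilon^{-\rho(v)}\varphi_k(v)$. The eigenvalue equation at $v\ne o$ becomes
\[
(d_v-\lambda_k)\,g(v)=\sum_{w\sim v}c_{vw}\,\epsilon^{\rho(w)+m_{vw}-\rho(v)}g(w).
\]
The exponents are nonnegative and vanish exactly for predecessors. This linear system for $(g(v))_{v\neq o}$ therefore converges to \eqref{eq:rec}, which is triangular and invertible when the vertices are ordered by $\rho$. Hence $g\to F_o$.
\end{proof}

\subsection{Magnetic fluxes on metric graphs}
Let $\Gamma$ and $H$ be as in Theorem \ref{thm:metric}. Adding a magnetic potential to $H$ gives a self-adjoint operator whose spectrum depends only on the fluxes through $\beta$ independent cycles. The following is the metric version of a theorem of Berkolaiko \cite{Ber13} and Colin de Verdi\`ere \cite{CdV}.

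\begin{theorem}[Berkolaiko and Weyand \cite{BW}]\label{thm:BW}
If $k$ is generic, then zero flux is a nondegenerate critical point of $\lambda_k$ as a function of the $\beta$ fluxes, and its Morse index is $\zeta_k-(k-1)$.
\end{theorem}

\subsection{Zeros of entire functions}
We use a special case of the Cartwright--Levinson theorem \cite[Lecture 17]{Lev}.

\begin{theorem}\label{thm:CL}
Let $F\not\equiv0$ be an entire function of exponential type that is polynomially bounded on $\R$. Suppose that $|F(\pm iy)|\le e^{(\tau+o(1))y}$ as $y\to+\infty$. Then $F$ has at most $2\tau r/\pi+o(r)$ zeros in the disc of radius $r$ about the origin.
\end{theorem}

\section{Courant-Sharp Spectra and Trees}\label{sec:trees}

We prove Theorem \ref{thm:main} in two parts, first the lower bound and then the constructions.

\subsection{Proof of Theorem \ref{thm:main}: Bounding the total deficiency}
The main observation is that the index of a block cannot skip a value on its way up the spectrum.

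\begin{lemma}\label{lem:stairs}
If the block $B$ has $s$ vertices, then $\ind_1(B),\dots,\ind_n(B)$ take every value in $\{0,1,\dots,s-1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:blocks}(1), $\ind_1(B)=0$. The function $N_S$ is nondecreasing and at most $n-s$. So Lemma \ref{lem:blocks}(3) gives
\[
\ind_{k+1}(B)\le\ind_k(B)+1\qquad\text{and}\qquad\ind_n(B)\ge n-1-(n-s)=s-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: Part 1]
By Lemma \ref{lem:blocks},
\[
\delta_k=\sum_B\big[\ind_k(B)+1-\nu_k(B)\big].
\]
Every bracket is nonnegative, and the brackets of bridges vanish. In particular $\delta_k=0$ on a tree. It remains to show that each block $B$ containing a cycle has a positive bracket for some $k$.

Suppose instead that $\nu_k(B)=\ind_k(B)+1$ for all $k$, and let $s\ge3$ be the number of vertices of $B$. By Lemma \ref{lem:stairs}, there are indices $k$ and $l$ with $\nu_k(B)=s$ and $\nu_l(B)=s-1$. Thus $\varphi_k$ cuts every edge of $B$. Since $G$ is simple, $\varphi_l$ cuts every edge of $B$ except for exactly one edge $e$.

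Let $C$ be a cycle of $B$ through $e$. For any vector $\varphi$ without zero entries,
\[
\prod_{ij\in E(C)}A_{ij}\varphi(i)\varphi(j)=\prod_{ij\in E(C)}A_{ij}\cdot\prod_{i\in V(C)}\varphi(i)^2,
\]
so the sign of this product does not depend on $\varphi$. However, it is positive for $\varphi_k$ and negative for $\varphi_l$. This contradiction proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Prescribing the Courant-sharp indices}
We add weak chords to a path with increasing potentials. This path and its sign pattern were used for the edge count in \cite{AU}.

\begin{proof}[Proof of Theorem \ref{thm:main}: Part 2]
Take the path $1,2,\dots,n$, with $d_i=i$ and edges of length $1$. For each $j\in J$ add a chord of length $4$. It joins $j-2$ to $j+1$ if $j<n$, and $n-2$ to $n$ if $j=n$. All weights equal $1$. The resulting graph has Betti number $|J|$.

No chord lies on a shortest path. By \eqref{eq:rec}, $F_k(i)$ is positive for $i\ge k$ and has sign $(-1)^{k-i}$ for $i<k$. Lemma \ref{lem:weak} applies, and $\varphi_k$ splits the path into the $k$ pieces
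\[
\{1\},\ \dots,\ \{k-1\},\ \{k,\dots,n\}.
\]
A chord merges two pieces exactly when the number of cut path edges between its ends is even and positive. For the chord of $j<n$ this number is $\min\{3,\max\{k-j+2,0\}\}$, and for the chord of $j=n$ it is $\max\{k-n+2,0\}$. In both cases it is even and positive exactly when $k=j$. Hence $\delta_k=1$ for $k\in J$, and $\delta_k=0$ otherwise.

For $n=3m+1$ and $J=\{3,6,\dots,3m\}$, the blocks are $m$ four-cycles, so \eqref{eq:main} is an equality.
\end{proof}

\subsection{Removing genericity}
We need two known facts. First, an eigenvector of the $k$-th eigenvalue of a Schr\"odinger operator on a connected graph has at most $k$ weak nodal domains \cite{DGLS}. Second, generic matrices are dense among the real symmetric matrices with a given connected graph \cite{AG,AU}.

\begin{proof}[Proof of Corollary \ref{cor:weak}]
If $\lambda_{k-1}=\lambda_k$, then $\varphi_k$ has at most $k-1$ weak nodal domains. So the spectrum of $A$ is simple. Choose a generic Schr\"odinger operator $A'$ with graph $G$, so close to $A$ that its eigenvectors $\varphi_k'$, suitably normalized, have the sign of $\varphi_k$ wherever $\varphi_k\ne0$.

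In each weak nodal domain of $\varphi_k$, choose a vertex where $\varphi_k\neq0$. A path on which $\varphi_k'>0$ has $\varphi_k\ge0$, and likewise for the opposite sign. So the chosen vertices lie in distinct nodal domains of $\varphi'_k$. Thus $\nu_k\ge k$ for $A'$ and every $k$, and Theorem \ref{thm:main} shows that $G$ is a tree.
\end{proof}

\section{Many Cycles with Bounded Deficiency}\label{sec:bounded}

Suppose that we attach a new vertex weakly to two vertices $a$ and $b$. For an eigenvector whose eigenvalue exceeds the new potential, the new vertex is a nodal domain by itself if $a$ and $b$ have the same sign. Otherwise it joins an existing domain and the deficiency rises. So we want $a$ and $b$ to have the same sign at every eigenvalue above some level, and to lie in one domain of a Courant-sharp pattern at that level. We arrange this on five vertices, by letting several shortest paths from $a$ to $b$ compete.

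\begin{definition}
For $n\ge5$ and $3\le\beta\le n-2$, let $G_{n,\beta}$ have vertices $u,v,x,a,b,y_1,\dots,y_{n-5}$, with potentials
\[
d_u=0,\quad d_v=1,\quad 2<d_a<d_{y_1}<\dots<d_{y_{n-5}}<\tfrac{21}{10},\quad d_b=4,\quad d_x=7.
\]
Its edges are listed below. The edge $ay_j$ is present for every $j$, and the edge $by_j$ is present for $j\le\beta-3$.
\[
\begin{array}{l|ccccccc|cc}
\text{edge}&au&uv&vx&xb&ux&ax&ab&ay_j&by_j\\ \hline
\text{length}&1&1&1&1&2&3&4&1&6\\
\text{weight}&1&1&5&10&7&1&1&1&1
\end{array}
\]
\end{definition}

The graph has $n-1+\beta$ edges. For $\beta=n-2$ it is built from the triangle $aux$ by repeatedly joining a new vertex to both ends of an edge, so it is planar and $2$-connected.

Place $a,u,v,x,b$ at the points $0,1,2,3,4$ of a line. The length of each edge among these five vertices is then the distance between its ends, so the shortest paths among them are the monotone ones. An edge $by_j$ is longer than the path through $a$, and lies on no shortest path.

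\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We compute $F=F_o$ from \eqref{eq:rec} for each center $o$. For every $y_j\ne o$,
\begin{equation}\label{eq:leaf}
F(y_j)=\frac{F(a)}{d_{y_j}-d_o}.
\end{equation}

\smallskip\noindent\emph{Centers $u$ and $v$.} For $o=u$, all values are positive. For $o=v$, we have $F(u)=-1$ and $F(x)=5/6$. The only predecessor of $a$ is $u$, and that of $b$ is $x$. So $F$ is positive on $\{v,x,b\}$ and negative on $\{u,a,y_1,\dots,y_{n-5}\}$. Both sets induce connected subgraphs.

\smallskip\noindent\emph{Centers $a$ and $y_i$.} Write $y_0=a$, and let $o=y_i$ with $0\le i\le n-5$. Put $z=d_o$ and $t=F(a)$, so that $t=1$ if $i=0$ and $t=1/(d_a-z)<0$ otherwise. Then
\[
F(u)=-\frac tz,\quad F(v)=\frac t{z(z-1)},\quad F(x)=\frac{t\,R(z)}{7-z},\quad F(b)=\frac t{4-z}\Big(1+\frac{10R(z)}{7-z}\Big),
\]
where
\[
R(z)=1-\frac7z+\frac5{z(z-1)}=\frac{(z-2)(z-6)}{z(z-1)}.
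\]
For $2<z<21/10$ we have $-1/5<R(z)<0$ and $10/(7-z)<3$. Hence $F/t$ is positive at $a,b,v$ and negative at $u,x$. By \eqref{eq:leaf} and $F(o)=1$, it is negative at $y_1,\dots,y_i$ and positive at $y_j$ for $j>i$. The nodal domains are
\[
\{a,b\}\cup\{y_j:j>i\},\quad\{u,x\},\quad\{v\},\quad\{y_1\},\dots,\{y_i\}.
\]
There are $i+3$ of them, and $d_o$ is the $(i+3)$-th smallest potential.

\smallskip\noindent\emph{Center $b$.} Here
\[
F(x)=\frac{10}3,\qquad F(v)=\frac{5F(x)}{-3}=-\frac{50}9,\qquad F(u)=\frac{7F(x)+F(v)}{-4}=-\frac{40}9,
\]
\[
F(a)=\frac{1+F(x)+F(u)}{d_a-4}=\frac1{9(4-d_a)}>0 .
\]
By \eqref{eq:leaf}, every $y_j$ is negative. The nodal domains are $\{a,b,x\}$, $\{u,v\}$, and the $n-5$ singletons $\{y_j\}$.

\smallskip\noindent\emph{Center $x$.} Here
\[
F(b)=-\frac{10}3,\qquad F(v)=-\frac56,\qquad F(u)=\frac{7+F(v)}{-7}=-\frac{37}{42},
\]
\[
F(a)=\frac{1+F(u)}{d_a-7}=-\frac5{42(7-d_a)}<0 .
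\]
By \eqref{eq:leaf}, every $y_j$ is positive. The nodal domains are $\{a,b,u,v\}$, $\{x\}$, and the $n-5$ singletons $\{y_j\}$.

\smallskip
None of the computed values is zero, so Lemma \ref{lem:weak} applies. For small $\epsilon$, the operator $A(\epsilon)$ is generic, with $\nu_k=k$ for $k\le n-2$ and $\nu_{n-1}=\nu_n=n-3$.
\end{proof}

\section{Metric Graphs with a Potential}\label{sec:metric}

The proofs of the discrete edge theorems in \cite{Band,AU} use the fact that a magnetic flux preserves the trace, so that the eigenvalues cannot all move in the same direction. Here we replace the trace by a count of zeros. We show that two consecutive eigenvalues moving in the same direction are separated by a zero of a certain entire function, and that this function grows too slowly to have a zero in every gap.

Orient each edge $g$ of $\Gamma$ from $o_g$ to $t_g$, and let $\ell_g$ be its length. For $\alpha\in\R$, put $\omega_e=e^{i\alpha}$ and $\omega_g=1$ for $g\ne e$. Let $H_\alpha$ be the self-adjoint operator obtained by multiplying the value and derivative at the end $t_g$ of each edge by $\overline{\omega}_g$ in the vertex conditions. It is unitarily equivalent to $H$ with a magnetic potential of integral $\pm\alpha$ on $e$. Since $e$ lies on a cycle, $\alpha$ parametrizes a line in the space of fluxes.

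\subsection{The secular function}

\begin{lemma}\label{lem:secular}
There are entire functions $\chi$ and $\eta$, real on $\R$, with the following properties.
\begin{enumerate}
\item For $\alpha\in\R$, a number $z\in\mathbb C$ is an eigenvalue of $H_\alpha$ if and only if
\[
\chi(z)+(1-\cos\alpha)\,\eta(z)=0 .
\]
\item The function $\kappa\mapsto\eta(\kappa^2)$ has exponential type and is polynomially bounded on $\R$. As $y\to\infty$, it satisfies $|\eta(-y^2)|\le e^{(L-\ell+o(1))y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the edge $g$, consider the solutions of $-f''+Vf=zf$ with initial data $(1,0)$ and $(0,1)$ at $o_g$. Let $c_g,c_g'$ and $s_g,s_g'$ be their values and derivatives at $t_g$. These are entire in $z$ and real on $\R$, and $c_gs_g'-c_g's_g=1$. The standard estimates \cite[Chapter 1]{PT} show that they are $O\big((1+|\kappa|)e^{\ell_g|\operatorname{Im}\kappa|}\big)$ at $z=\kappa^2$, and that at $z=-y^2$, as $y\to\infty$,
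\begin{equation}\label{eq:asym}
s_g\sim\frac{e^{y\ell_g}}{2y},\qquad c_g\sim s_g'\sim\frac{e^{y\ell_g}}2 .
\end{equation}

An eigenfunction of $H_\alpha$ is determined by its vertex values $f(v)$ and its initial derivatives $p_g$. These satisfy the square linear system
\begin{align*}
c_gf(o_g)+s_gp_g-\omega_gf(t_g)&=0&&\text{for each edge }g,\\
\gamma_vf(v)-\sum_{o_g=v}p_g+\sum_{t_g=v}\overline\omega_g\big(c_g'f(o_g)+s_g'p_g\big)&=0&&\text{for each vertex }v.
\end{align*}
Conversely, every nonzero solution gives an eigenfunction. The determinant $D(z,\alpha)$ of the system is thus an entire function of $z$ that vanishes exactly at the eigenvalues.

Where all $s_g\neq0$, we may eliminate the $p_g$. This gives $D=\pm\prod_gs_g\cdot\det M$, where $M$ is indexed by the vertices and has the nonzero entries
\[
M_{vv}=\gamma_v+\sum_{o_g=v}\frac{c_g}{s_g}+\sum_{t_g=v}\frac{s_g'}{s_g},\qquad
M_{o_gt_g}=-\frac{\omega_g}{s_g},\qquad M_{t_go_g}=-\frac{\overline\omega_g}{s_g}.
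\]
A term of the Leibniz expansion of $\det M$ depends on $\alpha$ only if its permutation has a cycle of length at least three passing through $e$. Reversing that cycle interchanges $e^{i\alpha}$ and $e^{-i\alpha}$ and changes nothing else. Hence $D$ is affine in $\cos\alpha$, and it is real for real $z$. Part (1) follows with
\[
\chi(z)=D(z,0),\qquad \eta(z)=D(z,\pi/2)-D(z,0).
\]

The function $\eta$ is a polynomial in the $c_g,c_g',s_g,s_g'$, which gives the first two claims in (2). At $z=-y^2$, by \eqref{eq:asym}, the diagonal entries of $M$ are $O(y)$ and the entries belonging to $g$ are $O(ye^{-y\ell_g})$. Every term that contributes to $\eta$ contains the entries along a cycle of $\Gamma$ through $e$, and that cycle has length at least $\ell$. Since $\prod_gs_g=O(e^{yL})$, the last claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:metric}}
Let $P_+$ be the set of generic $k$ with $\zeta_k=k-1$, and let $P_-$ be the set of generic $k$ with $\zeta_k=k-1+\beta$. By Theorem \ref{thm:BW}, for all small $\alpha\ne0$,
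\begin{equation}\label{eq:move}
\lambda_k(H_\alpha)>\lambda_k(H)\ \text{ if }k\in P_+,\qquad\lambda_k(H_\alpha)<\lambda_k(H)\ \text{ if }k\in P_-.
\end{equation}
We write $\lambda_k=\lambda_k(H)$.

\begin{lemma}\label{lem:gap}
If $k\in P_+\cup P_-$, then $\eta(\lambda_k)\ne0$. If $k$ and $k+1$ both belong to $P_+$, or both belong to $P_-$, then $\eta$ has a zero in $(\lambda_k,\lambda_{k+1})$.
\end{lemma}

\begin{proof}
Let $k\in P_\pm$. As $\lambda_k$ is simple, for small $\alpha$ the only eigenvalue of $H_\alpha$ near $\lambda_k$ is $\lambda_k(H_\alpha)$. If $\eta(\lambda_k)=0$, then $\lambda_k$ is an eigenvalue of every $H_\alpha$, contradicting \eqref{eq:move}.

So $h=\chi/\eta$ is analytic near $\lambda_k$ and vanishes there. The eigenvalues of $H_\alpha$ near $\lambda_k$ are the complex solutions of $h(z)=\cos\alpha-1$. If $h$ had a multiple zero at $\lambda_k$, there would be at least two distinct such solutions for small $\alpha\neq0$. Hence $h'(\lambda_k)\ne0$. Since $\cos\alpha-1<0$, \eqref{eq:move} shows that $h'(\lambda_k)<0$ on $P_+$ and $h'(\lambda_k)>0$ on $P_-$.

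If $k$ and $k+1$ lie in the same set, then $h$ has opposite signs just to the right of $\lambda_k$ and just to the left of $\lambda_{k+1}$. The function $\chi$ has no zero between these eigenvalues, so $\eta$ has one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Let $P$ be $P_+$ or $P_-$. We may assume that $P$ is nonempty, so that $\eta\not\equiv0$. Apply Theorem \ref{thm:CL} to $F(\kappa)=\eta(\kappa^2)$, with $\tau=L-\ell$. Each positive zero of $\eta$ gives two zeros of $F$, so $\eta$ has at most $(L-\ell)r/\pi+o(r)$ zeros in $(0,r^2]$. Weyl's law \cite{BK} gives $\sqrt{\lambda_K}=\pi K/L+o(K)$, and only finitely many eigenvalues are nonpositive. By Lemma \ref{lem:gap},
\[
\#\{k\le K:k\in P,\ k+1\in P\}\le\Big(1-\frac\ell L\Big)K+o(K).
\]
Let $p=|P\cap[K]|$. At most $K+1-p$ indices $k\le K$ have $k+1\notin P$. Therefore
\[
p\le\Big(1-\frac\ell L\Big)K+(K+1-p)+o(K),
\]
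and $P$ has upper density at most $1-\ell/(2L)$. For $P=P_+$ this is the first assertion.

For the second, note that by Sturm comparison the $k$-th eigenfunction has a zero on every edge once $k$ is large. For such generic $k$, cutting $\Gamma$ at the $\zeta_k$ zeros leaves a forest of Euler characteristic $1-\beta+\zeta_k$. Thus $\nu_k=\zeta_k-\beta+1$, and $\nu_k=k$ if and only if $k\in P_-$.
\end{proof}

\end{document}
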